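\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the logarithmic gradient estimate]
{A short proof of the logarithmic gradient estimate and universal bounds for the subcritical Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lu's Cheng--Yau type estimate and universal bound for positive solutions of $\Delta u+u^\alpha=0$ under a lower Ricci bound, in every dimension and for every subcritical $\alpha$. For $\alpha>1$ we apply the maximum principle once, to the Laplacian of $(u+\e)^{-(\alpha-1)/2}$, and take $\e$ proportional to the value of $u$ at the point being estimated. The constant is explicit.
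\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and results}
The model for local estimates under a Ricci curvature bound is the following theorem from \cite{CY}.

\begin{thm*}[Cheng--Yau]
On a complete manifold $(\M^n,g)$ with $\Ric\ge-Kg$, $K\ge0$, a positive harmonic function $u$ on $B(x_0,2R)$ satisfies $|\nabla u|^2/u^2\le C(n)(K+R^{-2})$ on $B(x_0,R)$.
\end{thm*}

We are concerned with its analogue for the Lane--Emden equation
\begin{equation}\label{LE}
\Delta u+u^\alpha=0.
\end{equation}
Write $p_S(n)=\frac{n+2}{n-2}$ if $n>2$, and $p_S(n)=\infty$ if $n\le2$. The basic global result below this exponent comes from \cite{GS}.

\begin{thm*}[Gidas--Spruck]
If $n\ge3$ and $1<\alpha<p_S(n)$, then \eqref{LE} has no positive solution on a complete $n$-manifold with $\Ric\ge0$.
\end{thm*}

In Euclidean space, the corresponding local bounds were obtained by integral estimates or by blow-up; see \cite{D,SZ,PQS}. On manifolds, J.~Li \cite{Li} proved a gradient estimate for $1\le\alpha<\frac n{n-2}$, $n\ge4$. Later work reached $\alpha<\frac{n+3}{n-1}$; see \cite{HWW} and the account in \cite{Lu}. The whole subcritical range was settled by Lu \cite[Theorem 1.2]{Lu}, whose theorem we reprove here.

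\begin{theorem}[Lu]\label{main}
Let $(\M^n,g)$ be a complete Riemannian manifold with $\Ric\ge-Kg$, $K\ge0$, and let $\alpha\in(-\infty,p_S(n))$. Every positive solution $u$ of \eqref{LE} on $B(x_0,2R)$ satisfies
\begin{equation}\label{est}
\sup_{B(x_0,R)}\left(\frac{|\nabla u|^2}{u^2}+u^{\alpha-1}\right)\le C(n,\alpha)\left(K+\frac1{R^2}\right).
\end{equation}
\end{theorem}

\begin{remark}\label{const}
Our constant depends only on $n$ when $\alpha\le1$. For $n\ge3$ and $1<\alpha<p_S(n)$ it satisfies
\[
C(n,\alpha)\le C(n)\,\bigl(p_S(n)-\alpha\bigr)^{-3-\frac2{n-2}}.
\]
So the polynomial dependence on $p_S(n)-\alpha$ found in \cite{Lu} is retained.
\end{remark}

Taking $K=0$ and $R\to\infty$ in \eqref{est} gives the Gidas--Spruck theorem. Integrating \eqref{est} along minimizing geodesics from $x_0$ gives Lu's Harnack inequality.

\begin{corollary}
In the setting of Theorem \ref{main}, with $C=C(n,\alpha)$,
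\[
\sup_{B(x_0,R)}u\le e^{2\sqrt C(1+\sqrt KR)}\inf_{B(x_0,R)}u.
\]
\end{corollary}

\subsection{Earlier proofs and the new contribution}
The proof in \cite{Lu}, extended to metric measure spaces in \cite{Lu2}, first treats $\alpha<\frac{n+3}{n-1}$ and proves two lemmas that bound each term of \eqref{est} by the other. The remaining exponents are handled by two families of auxiliary functions, one for $n\ge4$ and one for $n<4$. Their parameters must be tuned to control three coefficients at once. Altogether the maximum principle is used five times.

Sun \cite{Sun} recently proved local estimates for a broad class of superlinear sources, and these contain the case $n\ge2$, $\alpha>1$ of Theorem \ref{main}. He also uses a single maximum principle and ends by absorbing a term. His argument rests on a refined Kato-type inequality for a fractional power of the energy density, and on a weight constructed to satisfy two differential inequalities. Wu \cite{Wu} gave a simpler maximum principle proof of the Liouville theorem, using lower bounds for superharmonic functions.

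Our proof uses only Bochner's formula, the trace inequality $|\nabla^2\phi|^2\ge(\Delta\phi)^2/n$ and Laplacian comparison. It makes no distinction between dimensions, and the auxiliary function has no exponent or coefficient to tune. For $\alpha>1$ there are two ideas.
\begin{itemize}
\item With $\beta=\frac{\alpha-1}2$, we take as auxiliary function \emph{exactly the Laplacian} $F=\beta^{-1}\Delta(u+\e)^{-\beta}$. Its elliptic inequality then takes three lines, and the shift by $\e$ produces a single error term. The maximum principle gives
\[
F\le C\bigl(\e^{-\beta}(K+R^{-2})+\e^\beta\bigr)\qquad\text{for every }\e>0.
\]
\item To estimate $u$ at a point $x$, we choose $\e$ to be \emph{a small multiple of $u(x)$}. Then $u+\e$ is comparable to $u$ at $x$, and the term $\e^\beta$ is absorbed. Both parts of \eqref{est} follow together.
\end{itemize}

Several ingredients are borrowed. The shift $u+\e$, the splitting according to the size of $u/\e$, and estimates valid for all $\e$ are due to Lu \cite{Lu,Lu2}, who then fixes $\e$ in terms of $K$ and $R$. For $\e=0$, our $F$ is the $P$-function going back to Obata \cite{O}, used by Wang \cite{Wa} and by Ciraolo, Farina and Polvara \cite{CFP}. In that case Lemma \ref{key} is essentially their computation. For $\alpha\le1$ we use $F=-\Delta\log u$, and the argument reduces to the stationary form of that of Li and Yau \cite{LY}.

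\subsection{Notation and organization}
Manifolds are connected and have no boundary, and $B(x,R)$ is an open geodesic ball. Solutions are classical; being positive, they are smooth by elliptic regularity. Throughout,
\begin{equation}\label{par}
\beta=\frac{\max(\alpha-1,0)}2,\qquad
\delta=\frac{2(1+\beta)}n-\beta,\qquad
\mu=K+\frac1{R^2}.
\end{equation}
The hypothesis $\alpha<p_S(n)$ is equivalent to $\delta>0$, and this is the only way it is used.

Section \ref{s2} derives the inequality for $F$, and Section \ref{s3} contains three short lemmas. Theorem \ref{main} is proved in Section \ref{s4}. Section \ref{s5} treats Bakry--\'Emery curvature. In Sections \ref{s2}--\ref{s4} the hypotheses of Theorem \ref{main} are in force.

\section{The elliptic inequality for the auxiliary function}\label{s2}

For a constant $\e\ge0$, define the positive functions
\[
v=(u+\e)^{-\beta},\qquad
H=(1+\beta)\frac{|\nabla u|^2}{(u+\e)^2}+\frac{u^\alpha}{u+\e},\qquad
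F=vH,
\]
and
\[
h=\frac{u^\alpha}{(u+\e)^{1+2\beta}}.
\]
Let $\phi=v/\beta$ if $\beta>0$, and $\phi=-\log(u+\e)$ if $\beta=0$. In both cases $\nabla\phi=-(u+\e)^{-1-\beta}\nabla u$, so \eqref{LE} gives
\begin{equation}\label{ids}
\nabla v=\beta\nabla\phi,\qquad \Delta\phi=F,\qquad vF=(1+\beta)|\nabla\phi|^2+h.
\end{equation}

\begin{lemma}\label{key}
On $B(x_0,2R)$,
\begin{equation}\label{ineq}
v\Delta F\ge\delta F^2+2\langle\nabla\phi,\nabla F\rangle-2KvF+\Delta h.
\end{equation}
\end{lemma}

\begin{proof}
Take the Laplacian of the last identity in \eqref{ids}. By the first two identities, Bochner's formula and $|\nabla^2\phi|^2\ge F^2/n$,
\begin{align*}
v\Delta F+2\beta\langle\nabla\phi,\nabla F\rangle+\beta F^2
&=(1+\beta)\Delta|\nabla\phi|^2+\Delta h\\
&\ge2(1+\beta)\Bigl(\frac{F^2}n+\langle\nabla\phi,\nabla F\rangle-K|\nabla\phi|^2\Bigr)+\Delta h.
\end{align*}
Rearrange and use $(1+\beta)|\nabla\phi|^2\le vF$.
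\end{proof}

\section{Preliminary lemmas}\label{s3}

\subsection{The cut-off function}
We use the Laplacian comparison theorem in Calabi's barrier form \cite{Ca}. Let $r=d(x,\cdot)$, $y\ne x$ and $\tau>0$. Then there is a smooth function $\rho\ge r$ near $y$ such that, at $y$,
\begin{equation}\label{comp}
\rho=r,\qquad|\nabla\rho|=1,\qquad\Delta\rho\le\frac{n-1}r+\sqrt{(n-1)K}+\tau.
\end{equation}

\begin{lemma}\label{cut}
Let $\eta=1-d(x,\cdot)^2/R^2$ and $y\in B(x,R)$. There is a smooth function $\psi\le\eta$ near $y$ such that, at $y$,
\[
\psi=\eta,\qquad|\nabla\psi|\le\frac2R,\qquad-\Delta\psi\le K+\frac{3n}{R^2}.
\]
\end{lemma}

\begin{proof}
If $y=x$, take $\psi=\eta$. Otherwise take $\psi=1-\rho^2/R^2$ with $\tau=\frac1{2R}$. Then at $y$ we have $|\nabla\psi|=2r/R^2\le2/R$ and
\[
-\Delta\psi=\frac{2+2\rho\Delta\rho}{R^2}\le\frac{2n+1}{R^2}+\frac{2\sqrt{(n-1)K}}R\le K+\frac{3n}{R^2}.\qedhere
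\]
\end{proof}

\subsection{The error term}
If $\alpha>1$ and $\e=0$, then $h\equiv1$. The next lemma measures the cost of the shift.

\begin{lemma}\label{err}
If $\alpha>1$ and $\e>0$, then
\[
\Delta h\ge-\Bigl(\frac\delta2F+A\e^\beta\Bigr)F,\qquad\text{where }A=2\alpha\Bigl(\frac{4\alpha}\delta\Bigr)^\beta.
\]
\end{lemma}

\begin{proof}
Since $1+2\beta=\alpha$, we have $h=t^\alpha$ with $t=1-\frac\e{u+\e}\in(0,1)$. By \eqref{LE},
\[
\Delta t=-\frac\e{u+\e}\left(\frac{2|\nabla u|^2}{(u+\e)^2}+\frac{u^\alpha}{u+\e}\right)\ge-2(1-t)\frac Fv.
\]
As $t\mapsto t^\alpha$ is convex,
\[
\Delta h\ge\alpha t^{\alpha-1}\Delta t\ge-2\alpha EF,\qquad\text{where }E=\frac{t^{\alpha-1}(1-t)}v.
\]
Using $h\le vF$ and $\alpha-1\ge\beta$, we get the two bounds
\[
E=\frac\e u\cdot\frac hv\le\frac\e uF,\qquad E\le\frac{t^\beta}v=u^\beta.
\]
Where $u\ge4\alpha\e/\delta$, the first gives $2\alpha E\le\frac\delta2F$. Elsewhere the second gives $2\alpha E\le A\e^\beta$.
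\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{mp}
Let $a,b\ge0$ be constants such that $\Delta h\ge-(\frac\delta2F+a)F$ and $v\le b$ on $B(x_0,2R)$. Then, on $B(x_0,R)$,
\[
F\le\frac4\delta\,(Db\mu+a),\qquad\text{where }D=6n+24+\frac{64}\delta.
\]
\end{lemma}

\begin{proof}
Divide \eqref{ineq} by $vF$. Since $|\nabla\phi|/v\le\sqrt H$, we obtain
\begin{equation}\label{low}
\frac{\Delta F}F\ge\frac\delta2H-2\sqrt H\,\frac{|\nabla F|}F-2K-\frac av.
\end{equation}
Fix $x\in B(x_0,R)$, and let $\eta$ be as in Lemma \ref{cut}. The closed ball of radius $R$ about $x$ is a compact subset of $B(x_0,2R)$. On it, $\eta^2F$ attains a positive maximum at some $y\in B(x,R)$.

Take $\psi$ from Lemma \ref{cut}. Then $0<\psi(y)\le1$, and $\log(\psi^2F)$ has a local maximum at $y$. At this point $\nabla F/F=-2\nabla\psi/\psi$ and $\Delta\log(\psi^2F)\le0$. Hence
\[
\psi\frac{|\nabla F|}F\le\frac4R,\qquad
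\psi^2\frac{\Delta F}F\le6|\nabla\psi|^2-2\psi\Delta\psi\le2K+\frac{6n+24}{R^2}.
\]
Multiply \eqref{low} by $\psi^2$, insert these bounds, and use
\[
\frac{8\psi\sqrt H}R\le\frac\delta4\psi^2H+\frac{64}{\delta R^2}.
\]
The result is $\frac\delta4\psi^2H\le D\mu+a/v$ at $y$. Multiplying by $v(y)\le b$ gives
\[
F(x)\le(\psi^2F)(y)\le\frac4\delta(Db\mu+a).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Put $Q=|\nabla u|^2/u^2+u^{\alpha-1}$.

\smallskip
\emph{Case 1: $\alpha\le1$.} Take $\e=0$. Then $v=1$, $F=Q$ and $h=u^{\alpha-1}$. A nonpositive power of a positive superharmonic function is subharmonic, so $\Delta h\ge0$. Lemma \ref{mp} with $a=0$ and $b=1$ gives $Q\le4D\mu/\delta$ on $B(x_0,R)$.

\smallskip
\emph{Case 2: $\alpha>1$.} For every $\e>0$ we have $v\le\e^{-\beta}$. So Lemmas \ref{err} and \ref{mp} give
\begin{equation}\label{alle}
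F\le\frac4\delta\bigl(D\mu\,\e^{-\beta}+A\e^\beta\bigr)\qquad\text{on }B(x_0,R).
\end{equation}
Fix $x\in B(x_0,R)$, and apply \eqref{alle} with the constant $\e=\theta u(x)$, where $\theta\in(0,1]$. At $x$ we have $u+\e\le2u$, and so $F\ge2^{-2-\beta}u^{-\beta}Q$. Since $u^{2\beta}=u^{\alpha-1}\le Q$, it follows that
\[
Q(x)\le S\bigl(D\theta^{-\beta}\mu+A\theta^\beta Q(x)\bigr),\qquad\text{where }S=\frac{2^{4+\beta}}\delta.
\]
Choose $\theta$ by $\theta^\beta=1/(2AS)$. This is allowed, because $\delta\le2+\beta\le2\alpha$ implies $AS\ge1$. The last term is then absorbed, leaving
\[
Q(x)\le4AS^2D\,\mu.
\]
As $A$, $S$ and $D$ depend only on $n$ and $\alpha$, this proves \eqref{est}.
\end{proof}

\begin{remark}
In Case 1 we have $\delta=2/n$, so the constant is $2n(38n+24)$. In Case 2 it is
\[
C(n,\alpha)=2^{11}\,\alpha\,(16\alpha)^\beta\,\delta^{-2-\beta}\Bigl(6n+24+\frac{64}\delta\Bigr).
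\]
If also $n\ge3$, then $\beta<\frac2{n-2}$ and $\delta=\frac{n-2}{2n}(p_S(n)-\alpha)<1$. This proves Remark \ref{const}.
\end{remark}

\section{The Bakry--\'Emery case}\label{s5}

For a smooth vector field $V$ and a real number $m>n$, set
\[
\Delta_V=\Delta+\langle V,\nabla\,\cdot\,\rangle,\qquad
\Ric_V^m=\Ric-\frac12\mathcal L_Vg-\frac{V^\flat\otimes V^\flat}{m-n}.
\]
The same argument gives the corresponding estimate of \cite[Section 5]{Lu} for such fields.

\begin{theorem}
Let $(\M^n,g)$ be complete with $\Ric_V^m\ge-Kg$, $K\ge0$, and let $\alpha<p_S(m)$. Every positive solution of $\Delta_Vu+u^\alpha=0$ on $B(x_0,2R)$ satisfies \eqref{est} with the constant $C(m,\alpha)$.
\end{theorem}

\begin{proof}
The operator $\Delta_V$ obeys the same product and chain rules as $\Delta$. The Bochner formula for $\Delta_V$, together with
\[
\frac{(\Delta\phi)^2}n+\frac{\langle V,\nabla\phi\rangle^2}{m-n}\ge\frac{(\Delta_V\phi)^2}m,
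\]
gives
\[
\frac12\Delta_V|\nabla\phi|^2\ge\frac{(\Delta_V\phi)^2}m+\langle\nabla\phi,\nabla\Delta_V\phi\rangle-K|\nabla\phi|^2.
\]
By \cite[Theorem 4.2]{BQ}, the distance $r$ from any point satisfies
\[
\Delta_Vr\le\frac{m-1}r+\sqrt{(m-1)K}
\]
away from that point and its cut locus. Calabi's construction therefore gives \eqref{comp} with $(\Delta_V,m)$ in place of $(\Delta,n)$. At the centre, $\Delta_Vr^2=2n\le2m$. Sections \ref{s2}--\ref{s4} use no other property of the operator or the dimension, so they apply with this replacement.
\end{proof}

\end{document}
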